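\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\vv}{{\bs v}}
\newcommand{\uu}{\bs u}
\newcommand{\yy}{\bs y}
\newcommand{\zz}{\bs z}
\newcommand{\ee}{\bs e}
\newcommand{\ii}{\bs i}
\newcommand{\GG}{\bs G}
\newcommand{\HH}{\mathbf H}
\newcommand{\VV}{\mathbf V}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
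\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\TT}{\mathbb T}
\newcommand{\XX}{\mathbb X}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sL}{\mathsf L}

\title[The climate of the primitive equations with saturation]
{The primitive equations with vapor saturation: uniform bounds and unique ergodicity under random wind forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the long-time behavior of the three-dimensional primitive equations of the atmosphere with vapor saturation. Condensation is a discontinuous function of the humidity, and the temperature equation keeps its nonlinear adiabatic term. We first prove that solutions are bounded uniformly in time, answering a question of Coti Zelati, Huang, Kukavica, Temam and Ziane. We then add white noise to seven modes of the wind, and none to the temperature or the humidity. The viscosities, the diffusivities and the noise amplitude are arbitrary, and the heat and moisture sources may have any size provided that they satisfy an explicit independence condition. We prove that there is a unique stationary measure, and that the law of every solution converges to it faster than any power of time.
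\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent Weather and climate models are built on the primitive equations, which govern a rotating fluid in hydrostatic balance. Lions, Temam and Wang \cite{LTW} began their analysis with the long-time dynamics in view, and global strong solutions in three dimensions were found in \cite{CT,Kob,KZ}. Coti Zelati, Huang, Kukavica, Temam and Ziane \cite{CHKTZ}, following \cite{CZT,CFTT}, included two further features of the atmosphere. The first is the change of phase: rising air releases latent heat as soon as its specific humidity $q$ exceeds a threshold $q_s$. The second is the adiabatic term $R\omega T/(c_pp)$ in the equation for the temperature $T$, which they kept in its nonlinear form. They proved global existence and uniqueness of strong solutions.

\subsection{The climate of the moist equations}
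The estimates of \cite{CHKTZ} grow with time, because the adiabatic term can amplify the temperature, and a bound independent of time is left open in \cite[Section~8]{CHKTZ}. Without such a bound one cannot ask the question for which the model is designed: do its long-time statistics exist, and do they depend on the initial state?

We treat both problems in a horizontally periodic atmosphere. Theorem~\ref{thm:bounds} gives an absorbing ball in $H^1\cap L^\infty$. Theorem~\ref{thm:mixing}, our main result, says that an arbitrarily weak white noise in seven modes of the wind selects a unique statistical state, which attracts every solution. The equations for $T$ and $q$ are not perturbed at all. In particular, $T$ and $q$ stay nonnegative, and the threshold is not smoothed.

\subsection{Earlier work}
Attractors are known for the dry equations \cite{Ju}, and for moist equations without a saturation threshold and without the nonlinear adiabatic term \cite{GH,ZG}. For white noise, Glatt-Holtz, Kukavica, Vicol and Ziane \cite{GKVZ} constructed stationary measures for the velocity equation, and Agresti \cite{Ag} proved uniqueness for nondegenerate noise. Bounded finite-dimensional noise was treated by Boulvard, Gao and Nersesyan \cite{BGN}. The closest result is that of Lin, Liu and Lu \cite{LLL}, who proved exponential mixing for the dry primitive equations under degenerate Brownian forcing. It is the analogue of the theorem of Hairer and Mattingly \cite{HM} for the two-dimensional Navier--Stokes equations. Our rate is weaker than that of \cite{LLL}, and we do not know whether exponential mixing holds for the moist system.

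Two obstacles separate our problem from these works. The ergodic theory of highly degenerate noise rests on linearization, and the phase change is not even continuous. Moreover, in results for buoyant fluids such as \cite{FGRT,BGN} the noise enters the temperature equation and reaches the velocity through buoyancy. Here it must travel in the opposite direction, to two scalars which the wind can only rearrange.

\subsection{The method}
The uniform bounds come from the two laws of thermodynamics. The adiabatic term cancels in the total energy and does not affect the entropy. A combination of the two is a Lyapunov function, in the spirit of the available energy of meteorology and of Nash's use of the logarithm \cite{Nash}.

For ergodicity we never linearize the phase change. We show that a suitable wind makes the atmosphere rain until it is unsaturated everywhere. Such \emph{clear-sky} episodes therefore occur with positive frequency, and during them the equations are smooth. We prove that the linearized equations are then approximately controllable through the wind alone; the missing directions are supplied by the heat and moisture sources. Hence, in each episode, a small shift of the noise brings two nearby solutions closer by as large a factor as we wish. This outweighs their separation in cloudy weather, whose logarithm has finite moments.

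We use the saturation method of Agrachev and Sarychev \cite{AS} (see also \cite{GHM}), the quadratic variation argument of Mattingly and Pardoux \cite{MP}, and the coupling by controllability of Kuksin, Nersesyan and Shirikyan \cite{KNS,KS}.

\subsection{Structure of the article}
Sections \ref{sec:model} and \ref{sec:setting} contain the model and the main results, and Section \ref{sec:wp} deals with existence and stability. Theorem \ref{thm:bounds} is proved in Section \ref{sec:bounds}. In Section \ref{sec:steer} we steer the atmosphere to a clear sky, in Section \ref{sec:hypo} we study the linearization there, and in Section \ref{sec:mix} we prove Theorem \ref{thm:mixing}. Two a priori estimates are proved in Appendix \ref{app}.

\section{The equations with random wind forcing}\label{sec:model}

\subsection{The basic model}
Let $\M=\TT^2\times(p_0,p_1)$, where $\TT^2=\mathbb R^2/(2\pi\mathbb Z)^2$ and $0<p_0<p_1$. The operators $\nabla$, $\dive$, $\Delta$ act on $x\in\TT^2$, and $\nabla_3=(\nabla,\de_p)$. With $\uu=(\vv,\omega)$ and $\kappa=R/c_p$, the system of \cite{CHKTZ} is
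\begin{align}
&\de_t\vv+\uu\cdot\nabla_3\vv+f\vv^\perp+\nabla\Phi+\A_\vv\vv=S_\vv+\GG,\label{eq:v}\\
&\de_p\Phi+RT/p=0,\qquad \dive\vv+\de_p\omega=0,\\
&\de_tT+\uu\cdot\nabla_3T-\frac\kappa p\,\omega T+\A_TT=\frac L{c_p}D+S_T,\label{eq:T}\\
&\de_tq+\uu\cdot\nabla_3q+\A_qq=-D+S_q.\label{eq:q}
\end{align}
Here $R,c_p,L>0$ and $f\in\mathbb R$ are constants, and $\GG$ is an additional wind forcing. For $\star=\vv,T,q$,
\[
\A_\star=-\mu_\star\Delta-\nu_\star\de_p(\fa(p)\de_p),\qquad \mu_\star,\nu_\star>0,
\]
where $\fa$ is smooth and positive on $[p_0,p_1]$. On $\Gamma_u=\{p=p_0\}$ and $\Gamma_i=\{p=p_1\}$ we impose $\omega=0$ and, for $g=\vv,T,q$,
\begin{equation}\label{eq:bc}
\de_pg=0\ \text{ on }\Gamma_u,\qquad \nu_\star\de_pg+\alpha_\star g=0\ \text{ on }\Gamma_i,\qquad \alpha_\star>0.
\end{equation}

\subsection{Condensation and sources}
The condensation rate is
\[
D=\frac1p\,\omega^-\,h\,F(T),\qquad \omega^-=\max\{-\omega,0\},
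\]
where $h$ is measurable, $0\le h\le1$, $h=1$ on $\{q>q_s\}$ and $h=0$ on $\{q<q_s\}$. The threshold $q_s>0$ is constant. We always assume that $F$ is bounded and Lipschitz with $F(0)=0$, that $S=(S_\vv,S_T,S_q)$ is bounded in space and time, and that $S_T,S_q\ge0$. In particular $|D|\le C|\omega|$. For the ergodic theorem we also assume:
\begin{itemize}
\item[(F)] $F\ge0$, and $\inf_{[\xi,\infty)}F>0$ for every $\xi>0$.
\item[(S)] $S$ is independent of time and smooth on $\overline\M$. The functions $S_T(\cdot,p)$ and $S_q(\cdot,p)$ are real analytic on $\TT^2$, and for almost every $p$ the three functions $1$, $S_T(\cdot,p)$, $S_q(\cdot,p)$ are linearly independent.
\end{itemize}
The physical function $F$ is positive between $0$ and about $1548\,$K, and is replaced by its positive part in \cite{CHKTZ} to obtain uniqueness. Condition (F) holds if, in addition, it is kept constant above some temperature in that range, say $1500\,$K. Condition (S) says that heating and evaporation have different horizontal patterns. An example is $S_T=b_1(p)(1+\cos x_2)$, $S_q=b_2(p)(1+\cos2x_2)$ with smooth $b_1,b_2>0$.

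\subsection{The noise}
A bar denotes the vertical average. A field $\ee\in C^\infty(\overline\M;\mathbb R^2)$ is \emph{admissible} if it satisfies \eqref{eq:bc} and $\dive\bar\ee=0$. Let $\ii_1,\ii_2$ be the standard basis of $\mathbb R^2$, and set
\[
\chi(p)=1+\cos\Big(\pi\frac{p-p_0}{p_1-p_0}\Big),\qquad \varsigma(p)=(p-p_0)^3(p_1-p)^3 .
\]
Let $E$ be any finite-dimensional space of admissible fields containing the six \emph{basic} fields
\begin{equation}\label{eq:basic}
\chi\,\ii_1,\quad\chi\,\ii_2,\quad\chi\cos x_1\,\ii_2,\quad\chi\sin x_1\,\ii_2,\quad\chi\cos x_2\,\ii_1,\quad\chi\sin x_2\,\ii_1
\end{equation}
and the overturning field $\ee_*=\varsigma'\cos x_1\,\ii_1$. The random forcing is $\GG=\de_tW$, where $W=\sum_kW_k\bs g_k$, the fields $\bs g_k$ form any basis of $E$, and the $W_k$ are independent standard Brownian motions.

\section{Mathematical setting}\label{sec:mathset}\label{sec:setting}

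\subsection{Function spaces and operators}
We write $\|\cdot\|_r$ for the $L^r$ norm, $(\cdot,\cdot)$ for the $L^2$ scalar product, $\|\cdot\|$ for the $H^1$ norm, and $[g]=\|g\|^{1/2}\|g\|_{H^2}^{1/2}$. In $L^sL^r$ the first exponent refers to time. The constants $c,C>0$ may depend on the data of Section \ref{sec:model}. Let
\begin{gather*}
\HH=\{\vv\in(L^2)^2:\dive\bar\vv=0\},\quad\VV=\HH\cap(H^1)^2,\quad H=\HH\times L^2\times L^2,\quad V=\VV\times H^1\times H^1,\\
V_+=\{U=(\vv,T,q)\in V:\ T\ge0,\ q\ge0\}.
\end{gather*}
Let $\mathsf P$ be the orthogonal projection onto $\HH$. We identify $\vv$ with $(\vv,0,0)$. With $\I g=\int_p^{p_1}g\,\dd p'$ we have $\omega=\omega(\vv)=\I\dive\vv$, and we put $\uu(\vv)=(\vv,\omega(\vv))$. The forms
\[
a_\star(g,\tilde g)=\int_\M\big(\mu_\star\nabla g\cdot\nabla\tilde g+\nu_\star\fa\,\de_pg\,\de_p\tilde g\big)+\alpha_\star\fa(p_1)\int_{\Gamma_i}g\tilde g
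\]
are coercive on $H^1$. They define a positive self-adjoint operator $A=A_\vv\oplus A_T\oplus A_q$, whose domain consists of the elements of $V\cap H^2$ satisfying \eqref{eq:bc}; see \cite{PTZ}. Set
\begin{gather*}
B(\vv,\vv')=\mathsf P\big(\uu(\vv)\cdot\nabla_3\vv'\big),\qquad Q(\vv,\vv')=B(\vv,\vv')+B(\vv',\vv),\\
\B(U,U')=\Big(B(\vv,\vv'),\ \uu(\vv)\cdot\nabla_3T'-\frac\kappa p\omega(\vv)T',\ \uu(\vv)\cdot\nabla_3q'\Big),\quad
\Lambda U=\mathsf P\big(f\vv^\perp+\nabla\I(RT/p)\big).
\end{gather*}
The standard anisotropic inequalities
\begin{equation}\label{eq:aniso}
\|\omega(\vv)\|_{L^r_xL^\infty_p}\le C\|\nabla\vv\|_{L^r_xL^2_p},\qquad \|g\|_{L^4_xL^2_p}^2\le C\|g\|_2\|g\|
\end{equation}
give
\begin{equation}\label{eq:B}
\|\B(U,U')\|_2\le C[U][U'],\qquad
|(\B(U,U'),\psi)|\le C\min\big\{\|U\|[U'],[U]\|U'\|\big\}\|\psi\|_2^{1/2}\|\psi\|^{1/2}.
\end{equation}

\subsection{The potential temperature}
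For $\sigma\in\{0,\kappa\}$ and $\phi=p^\sigma\theta$ we have $\uu\cdot\nabla_3\phi-\sigma\omega\phi/p=p^\sigma\uu\cdot\nabla_3\theta$. Thus the adiabatic term is absent from the equation for $\theta=p^{-\kappa}T$. When that equation is tested with $j(\theta)$, the transport term vanishes and the diffusion contributes
\begin{equation}\label{eq:j}
\begin{split}
a_\star\big(p^\sigma\theta,p^{-\sigma}j(\theta)\big)={}&\int_\M j'(\theta)\big(\mu_\star|\nabla\theta|^2+\nu_\star\fa|\de_p\theta|^2\big)+\alpha_\star\fa(p_1)\int_{\Gamma_i}\theta j(\theta)\\
&+\nu_\star\int_\M\fa\Big(\frac\sigma p\big(\theta j'(\theta)-j(\theta)\big)\de_p\theta-\frac{\sigma^2}{p^2}\theta j(\theta)\Big).
\end{split}
\end{equation}

\subsection{Strong solutions and main results}
Let $\XX=H^1(0,t_1;H)\cap L^2(0,t_1;D(A))\subset C([0,t_1];V)$. We use two classes of forcing. Either $\GG\in L^2(0,t_1;\HH)$, and then we put $Z=0$; or $\GG=\de_tZ$, where $Z$ belongs to the space $C_0([0,t_1];E)$ of continuous paths starting at $0$. A \emph{strong solution} is a function $U$ with $U-Z\in\XX$ which satisfies \eqref{eq:v}--\eqref{eq:q} for some $h$ as above. The stochastic equation is solved path by path, with $Z=W$.

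\begin{theorem}\label{thm:bounds}
Let $\GG=0$. There is a constant $C_*$ with the following property. For each $\varrho>0$ there are $C_\varrho$ and $t_\varrho$ such that every strong solution with $U(0)\in V_+$ and $\|U(0)\|_2\le\varrho$ satisfies
\[
\|U(t)\|+\|U(t)\|_\infty\le C_\varrho\quad(t\ge1),\qquad \|U(t)\|+\|U(t)\|_\infty\le C_*\quad(t\ge t_\varrho).
\]
\end{theorem}

\begin{theorem}\label{thm:mixing}
Assume \textup{(F)} and \textup{(S)}, and let $\GG=\de_tW$. Then \eqref{eq:v}--\eqref{eq:q} define a Markov process on $V_+$ which has a unique stationary probability measure $\mu$. All moments of $\|U\|+\|U\|_\infty$ under $\mu$ are finite. For every $k,\varrho>0$ there is $C_{k,\varrho}$ such that
\begin{equation}\label{eq:mix}
\Big|\EE\,\varphi(U(t))-\int\varphi\,\dd\mu\Big|\le C_{k,\varrho}\,(1+t)^{-k},\qquad t\ge0,
\end{equation}
whenever $U(0)\in V_+$, $\|U(0)\|_2\le\varrho$, $|\varphi|\le1$ and $|\varphi(U)-\varphi(U')|\le\|U-U'\|_2$.
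\end{theorem}

\begin{remark}
Theorem \ref{thm:bounds} uses neither (F) nor (S), so it covers the untruncated function $F$ of \cite{CHKTZ}. In Theorem \ref{thm:mixing} the phase change does not disappear in the long run. Let $q^\circ=A_q^{-1}S_q$ be the humidity of the atmosphere at rest. If $\max q^\circ>q_s$, Proposition \ref{prop:access} shows that $\mu$ gives positive mass to over-saturated states.
\end{remark}

\section{Existence and stability}\label{sec:wp}

\subsection{A priori estimates and existence}
The next two statements are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:scalar}
Let $0<\tau<t_1\le6$ and $\sigma\in\{0,\kappa\}$, and let $\uu=\uu(\vv)$ with $\vv\in L^\infty\VV\cap L^2H^2$. Let $\phi$ be a strong solution on $[0,t_1]$ of
\[
\de_t\phi+\uu\cdot\nabla_3\phi-\frac\sigma p\omega\phi+\A_\star\phi=g_0+\dive g_1
\]
with the boundary conditions \eqref{eq:bc}. The following hold with constants independent of $\vv$.
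\begin{itemize}
\item[(a)] If $g_1=0$ and $r\in\{2,6\}$, then $\|\phi\|_{L^\infty L^r}+\||\phi|^{r/2}\|_{L^2H^1}^{2/r}\le C(\|\phi(0)\|_r+\|g_0\|_{L^2L^2})$.
\item[(b)] $\sup_{[\tau,t_1]}\|\phi\|_\infty\le C_\tau(\|\phi\|_{L^2L^2}+\|g_0\|_{L^2L^6}+\|g_1\|_{L^6L^6})$.
\end{itemize}
\end{lemma}

For a time interval $I$, put $\N_I=\sup_I(\|U\|+\|U\|_\infty)+\|U\|_{L^2(I;H^2)}$.

\begin{proposition}\label{prop:apriori}
Let $0<\tau<t_1\le6$, and let $U$ be a strong solution on $[0,t_1]$ with $\GG=\de_tZ$. Put $K=2+\sup\|Z\|+\|\vv\|_{L^2H^1}$ and $P=K+\|U(0)\|$. Then
\[
\log\N_{[\tau,t_1]}\le C_\tau\big(K\sqrt{\log P}+\log P\big).
\]
\end{proposition}

What matters later is that the right side is $o(K^2)$ when $P$ is polynomial in $K$, since $K^2$ will have only a small exponential moment.

Every $U_0\in V$ gives rise to a global strong solution. For $\GG\in L^2\HH$ this is \cite[Theorem~6.3 and Remark~2.1]{CHKTZ}. For $\GG=\de_tZ$, the equation for $Y=U-Z$ differs from that of \cite{CHKTZ} by terms which are bounded by $C(1+\|Y\|)$ in $H$, so the local construction of \cite[Sections 4--6]{CHKTZ} applies. Testing with $\vv-Z$, $p^{-\kappa}\theta$ and $q$, and using \eqref{eq:j} and $|D|\le C|\omega|$, we bound $U$ in $L^\infty H\cap L^2V$ in terms of $\|U_0\|_2$, $\sup\|Z\|$ and $t_1$. Proposition \ref{prop:apriori} then excludes blow-up. Applied from a time in $(0,\tau/2)$ at which $\|U\|^2$ does not exceed its average, it also gives
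\begin{equation}\label{eq:smooth}
\N_{[\tau,6]}\le C\big(\tau,\|U_0\|_2,\sup\nolimits_{[0,6]}\|Z\|\big),
\end{equation}
and likewise with $6$ replaced by any $t_1\in(\tau,6)$. The set $V_+$ is invariant \cite[Proposition~8.1]{CHKTZ}.

\subsection{Stability}
We adapt the moist static energy argument of \cite{CFTT,CHKTZ}. The corrector $\zz$ below will be needed for large oscillating controls.

\begin{lemma}\label{lem:stab}
Assume $F\ge0$. Let $U_1,U_2$ be strong solutions on $[0,t_1]$ with forcings $\GG_1,\GG_2$. Let $\zz\in C([0,t_1];\VV\cap C^2)$ satisfy $\zz(0)=0$ and $\xi:=U_1-U_2-\zz\in H^1(0,t_1;H)$. Put $\bs r=\GG_1-\GG_2-\de_t\zz-A\zz-B(\zz,\zz)$ and
\begin{gather*}
d=\|\xi(0)\|_2+\|\bs r\|_{L^1H+L^2V'}+\int_0^{t_1}(1+\|U_2\|)\|\zz\|_{C^2}\,\dd t,\\
\Theta=C+C\int_0^{t_1}\big(1+[U_2]^4+\|\zz\|_{C^2}^2\big)\,\dd t .
\end{gather*}
If $d\le e^{-\Theta}$, then $\sup_{[0,t_1]}\|\xi\|_2\le e^\Theta d$.
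\end{lemma}

\begin{proof}
Write $\xi=(\xi_\vv,\xi_T,\xi_q)$ and $e=c_p\xi_T+L\xi_q$. Then
\begin{align*}
&\de_t\xi_\vv+A_\vv\xi_\vv+B(\vv_1,\xi_\vv)+B(\xi_\vv,\vv_2+\zz)+\Lambda\xi=\bs r-Q(\vv_2,\zz)-\Lambda\zz,\\
&\de_t\xi_q+A_q\xi_q+\uu_1\cdot\nabla_3\xi_q+\uu(\xi_\vv+\zz)\cdot\nabla_3q_2=D_2-D_1,\\
&\de_te+c_pA_T\xi_T+LA_q\xi_q+\uu_1\cdot\nabla_3e+\uu(\xi_\vv+\zz)\cdot\nabla_3(c_pT_2+Lq_2)=\frac Rp\big(\omega_1\xi_T+\omega(\xi_\vv+\zz)T_2\big).
\end{align*}
Test these equations with $\xi_\vv$, $\xi_q$ and $\delta e$. Since $(h_1-h_2)\xi_q\ge0$ and $F\ge0$,
\[
(D_2-D_1)\xi_q\le C\big(|\omega(\xi_\vv+\zz)|+|\omega_2||\xi_T|\big)|\xi_q| .
\]
Also $c_pa_T(\xi_T,e)+La_q(\xi_q,e)\ge c\|e\|^2-C\|\xi_q\|^2$, and we fix $\delta$ so small that the last term is absorbed. Transport by $\uu_1$ contributes nothing. By \eqref{eq:aniso} and \eqref{eq:B}, the remaining terms other than $\bs r$ are bounded by a constant times
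\[
[U_2]\|\xi\|^{3/2}\|\xi\|_2^{1/2}+\big(1+\|\vv_1\|+\|\vv_2\|+\|\zz\|_{C^2}\big)\|\xi\|\|\xi\|_2+(1+\|U_2\|)\|\zz\|_{C^2}\|\xi\|_2 .
\]
Use $\|\vv_1\|\le\|\vv_2\|+\|\zz\|+\|\xi\|$, and let $\gamma$ be the integrand in $\Theta$. Then $\Psi=\|\xi_\vv\|_2^2+\|\xi_q\|_2^2+\delta\|e\|_2^2$ satisfies
\[
\Psi'+c\|\xi\|^2\le C(\gamma+\|\xi\|^2)\Psi+\rho_1\Psi^{1/2}+\rho_2^2,\qquad \|\rho_1\|_{L^1}+\|\rho_2\|_{L^2}\le Cd .
\]
As long as $\Psi$ is small, the term $\|\xi\|^2\Psi$ is absorbed by the left side. Gronwall's lemma and a continuity argument finish the proof.
\end{proof}

From now on $V_+$ carries the $L^2$ metric, in which closed balls of $V$ are compact. When $F\ge0$, Lemma \ref{lem:stab} with $\zz=Z_1-Z_2$ shows that the solution is unique, and that $U(t)$ depends continuously on $U_0$ and on $Z\in C_0([0,t];E)$, or on $\GG\in L^2\HH$. In particular, for time-independent $S$ and $\GG=\de_tW$ we obtain a Feller Markov process.

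\section{Bounds uniform in time}\label{sec:bounds}

\subsection{A thermodynamic Lyapunov function}
For $U\in V_+$ let $\theta=p^{-\kappa}T$ and $\ell=\log(1+\theta)$. Define
\begin{align*}
\E(U)&=C_0+\frac12\|\vv\|_2^2+\int_\M(c_pT-\ell)+\log\big(1+\|\theta\|_2^2\big)+\delta_0\|q\|_2^2,\\
\D(U)&=\|\vv\|^2+\|\ell\|^2+\frac{\|\theta\|^2}{1+\|\theta\|_2^2}+\|q\|^2 ,
\end{align*}
where $\delta_0>0$ is small and $C_0$ is so large that $\E\ge1+c\|T\|_1$. A subset of $V_+$ is bounded in $H$ if and only if $\E$ is bounded on it.

\begin{lemma}\label{lem:lyap}
For $\GG=\de_tW$, every strong solution in $V_+$ satisfies
\begin{equation}\label{eq:lyap}
\dd\E+c\,\D\,\dd t\le C\,\dd t+(\vv,\dd W).
\end{equation}
The same holds for $\GG=0$, without the last term. Moreover, $\D(U)\to\infty$ as $\E(U)\to\infty$.
\end{lemma}

\begin{proof}
The hydrostatic relation gives $(\nabla\Phi,\vv)=\int_\M R\omega T/p$. This cancels the adiabatic term in the integral of $c_p$ times \eqref{eq:T}. Since $\|D\|_2\le C\|\vv\|$, It\^o's formula yields
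\[
\dd\Big(\frac12\|\vv\|_2^2+c_p\int_\M T\Big)+c\Big(\|\vv\|^2+\int_{\Gamma_i}T\Big)\dd t\le C\,\dd t+(\vv,\dd W).
\]
Next take $j=1/(1+\theta)$ in \eqref{eq:j}. Then $|\theta j'|+|j|\le2/(1+\theta)$ and $\theta j\le1$, so
\[
-\ddt\int_\M\ell+c\|\nabla_3\ell\|_2^2\le C(1+\|\vv\|).
\]
Because $\ell^2\le CT$, we have $\|\ell\|^2\le C\|\nabla_3\ell\|_2^2+C\int_{\Gamma_i}T$. The choice $j=\theta$ gives
\[
\ddt\|\theta\|_2^2+c\|\theta\|^2\le C\|\theta\|_2^2+C(1+\|\vv\|)\|\theta\|_2,
\]
which we divide by $1+\|\theta\|_2^2$. Finally, $\ddt\|q\|_2^2+c\|q\|^2\le C(1+\|\vv\|^2)$. Adding these inequalities proves \eqref{eq:lyap}.

Suppose now that $\D(U)\le\lambda$ and $\|\theta\|_2\ge1$. Then $\|\theta\|_6^2\le C\lambda\|\theta\|_2^2$. The set $O=\{\theta^2\ge\|\theta\|_2^2/(2|\M|)\}$ satisfies
\[
\tfrac12\|\theta\|_2^2\le\int_O\theta^2\le|O|^{2/3}\|\theta\|_6^2,
\]
so $|O|\ge c\lambda^{-3/2}$. Hence $\lambda\ge\|\ell\|_2^2\ge c\lambda^{-3/2}\log^2(1+c\|\theta\|_2)$. This bounds $\|\theta\|_2$, and therefore $\E(U)$, in terms of $\lambda$.
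\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
By Lemma \ref{lem:lyap} there is $\E_*$ such that $\ddt\E\le-1$ whenever $\E\ge\E_*$. Thus $\E(U(t))\le\max\{\E(U(0))-t,\E_*\}$. Apply \eqref{eq:smooth} with initial time $t-1$.
\end{proof}

\subsection{Moments}
From here until the appendix we assume (F) and (S). Put $\W_\eta=e^{\eta\E}$.

\begin{lemma}\label{lem:mom}
Let $\GG=\de_tW$ and $U_0\in V_+$. There is $\eta_0>0$ such that, for $0<\eta\le\eta_0$, $0<\tau<6$ and $k\ge1$,
\[
\EE\,\W_\eta(U(t))\le e^{-t}\W_\eta(U_0)+C_\eta,\qquad \EE\,\N_{[\tau,6]}^k\le C_{k,\eta,\tau}\W_\eta(U_0).
\]
\end{lemma}

\begin{proof}
The martingale in \eqref{eq:lyap} has quadratic variation at most $C\int\D\,\dd t$. For small $\eta$, the drift of $\W_\eta$ is therefore at most $\eta\W_\eta(C-c\D)$. By the last assertion of Lemma \ref{lem:lyap}, this is at most $C_\eta-\W_\eta$, which gives the first bound. The exponential martingale inequality gives
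\[
X:=2+\sup_{[0,6]}\big(\E+\|W\|^2\big)+\int_0^6\D\,\dd t\le C\big(\E(U_0)+\zeta\big),\qquad\PP(\zeta>s)\le Ce^{-cs}.
\]
Choose $t_0\le\tau/2$ at which $\D\le2X/\tau$. At that time Nash's inequality $\|\theta\|_2^{5/3}\le C\|\theta\|\|\theta\|_1^{2/3}$ gives $\|\theta\|_2\le1+C\D^{3/4}\E$, and so $\|U(t_0)\|\le C_\tau X^3$. Proposition \ref{prop:apriori}, applied pathwise from $t_0$, yields $\log\N_{[\tau,6]}\le C_\tau\sqrt{X\log X}$. The right side is $o(X)$, and the second bound follows.
\end{proof}

By the Krylov--Bogolyubov argument there is a stationary measure $\mu$ with $\int\W_\eta\,\dd\mu<\infty$. By stationarity and Lemma \ref{lem:mom}, it has the moments claimed in Theorem \ref{thm:mixing}.

\section{Steering the atmosphere to a clear sky}\label{sec:steer}

\subsection{The directions generated by the basic fields}
Let $\mathcal J=\{\pm\ii_1,\pm\ii_2\}$. A \emph{move} leads from $m\in\mathbb Z^2\setminus\{0\}$ to $m+j$, where $j\in\mathcal J$ is not parallel to $m$. Off the axes all four moves are allowed, and from an axis one can leave on either side. Hence any two nonzero lattice points are joined by a nonempty chain of moves.

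\begin{lemma}\label{lem:sat}
Let $N\subset\HH$ be a closed subspace containing the basic fields. Suppose that $Q(\ee,\ee')\in N$ whenever $\ee\in N$ is admissible and $\ee'$ is basic. Then $N=\HH$.
\end{lemma}

\begin{proof}
We complexify. Below, $j\in\mathcal J$, and $\rho,\beta$ are arbitrary functions in $C_c^\infty(p_0,p_1)$.

The fields $\chi^nj^\perp e^{ij\cdot x}$ with $n\ge1$ are admissible, and $Q(\chi^nj^\perp e^{ij\cdot x},\chi j)=i\chi^{n+1}j^\perp e^{ij\cdot x}$. Since $\chi$ is strictly monotone, its positive powers span a dense subspace of $L^2(p_0,p_1)$. Thus $\rho j^\perp e^{ij\cdot x}\in N$.

Suppose that $\rho m^\perp e^{im\cdot x}\in N$ for all $\rho$, and that $n=m+j$ is a move. With $\bs a=(m-j)^\perp$,
\[
Q\big(\rho m^\perp e^{im\cdot x},\chi j^\perp e^{ij\cdot x}\big)=i(j^\perp\cdot m)\,\mathsf P\big(\chi\rho\,\bs a\,e^{in\cdot x}\big).
\]
So $\mathsf P(\rho\,\bs ae^{in\cdot x})\in N$ for all $\rho$. In particular, $N$ contains the admissible field $\ee=\beta'\bs ae^{in\cdot x}$. Its vertical velocity is $-i(\bs a\cdot n)\beta e^{in\cdot x}$, and $\bs a\cdot n=2m^\perp\cdot j\ne0$. For $l=1,2$,
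\[
Q(\ee,\chi\ii_l)=\mathsf P\big(in_l\chi\beta'\bs a\,e^{in\cdot x}-i(\bs a\cdot n)\beta\chi'\ii_l\,e^{in\cdot x}\big).
\]
The first term is in $N$, and $\chi'\ne0$ in $(p_0,p_1)$. Hence $N$ contains all fields in $\HH$ of horizontal frequency $n$. By induction this holds for every $n\ne0$.

Finally, $Q(\beta'je^{-ij\cdot x},\chi j^\perp e^{ij\cdot x})=i(\beta\chi)'j^\perp$. Together with $\chi j^\perp$, these fields span a dense set of fields of frequency $0$.
\end{proof}

\subsection{Control of the wind}
The usual oscillating controls do not work here, because $\omega^-$ does not commute with averaging. We use controls that act on a small fraction of the time.

\begin{proposition}\label{prop:wind}
Let $U$ be the solution on $[0,t_1]$ with $U(0)\in V_+$ and $\GG\in L^2\HH$. Then $U(t_1)$ is a limit in $H$ of the values at $t_1$ of solutions with the same initial datum and with forcings in $L^2(0,t_1;E)$.
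\end{proposition}

\begin{proof}
Call a closed subspace $N$, with $E\subset N\subset\HH$, \emph{realizable} if the assertion holds for all $\GG\in L^2(0,t_1;N)$. By continuity in $\GG$, the closure of the union of a chain of realizable subspaces is realizable. So there is a maximal realizable subspace $N$. By Lemma \ref{lem:sat}, it suffices to show that $N+\mathbb RQ(\ee,\ee')$ is realizable when $\ee\in N$ is admissible and $\ee'$ is basic.

We may assume that $\GG=\GG_0+\gamma(t)Q(\ee,\ee')$, with $\GG_0\in L^2N$ and $\gamma$ smooth. Put $\bs w(t)=M\ee'-\gamma(t)\ee/M$. Since $B(\ee',\ee')=0$, we have $-B(\bs w,\bs w)\to\gamma Q(\ee,\ee')$ as $M\to\infty$. It is therefore enough to treat $\GG_2=\GG_0-B(\bs w,\bs w)$ with $M$ fixed.

Let $\zeta_n\in C_c^\infty(0,t_1)$ consist of $n$ equally spaced bumps, each of squared $L^2$ norm $t_1/n$, with supports of total length tending to $0$. Then $\zeta_n\to0$ in $L^1$, and
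\[
\bs\eta_n(t)=\int_0^t(1-\zeta_n^2)B(\bs w,\bs w)\,\dd s\longrightarrow0\quad\text{in }C([0,t_1];C^2).
\]
Apply Lemma \ref{lem:stab} with $\GG_1=\GG_0+\de_t(\zeta_n\bs w)\in L^2N$ and $\zz=\zeta_n\bs w+\bs\eta_n$. We find
\[
\bs r=-\zeta_nA\bs w-A\bs\eta_n-\zeta_nQ(\bs w,\bs\eta_n)-B(\bs\eta_n,\bs\eta_n).
\]
Hence $d\to0$, while $\Theta$ stays bounded. Since $\zz(t_1)\to0$, we conclude that $U_1(t_1)\to U_2(t_1)$.
\end{proof}

Given any wind $\vv\in\XX$, equations \eqref{eq:T}--\eqref{eq:q} have a strong solution; see \cite{CZT} and \cite[Section~6]{CHKTZ}. Equation \eqref{eq:v} then defines a forcing $\GG\in L^2\HH$. In this sense we may \emph{prescribe the wind}.

\subsection{Making it rain}
A state in $V_+$ is \emph{at rest} if $\vv=0$ and $\inf T>0$. While $\vv=0$ we have $D=0$, and $T,q$ solve linear heat equations. By (S), $S_T\not\equiv0$. The strong maximum principle then shows that $\inf T>0$ after any period with $\vv=0$, and that the equilibrium
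\[
U^\circ=(0,A_T^{-1}S_T,A_q^{-1}S_q)
\]
is at rest.

\begin{lemma}\label{lem:rain}
Let $(0,T_0,q_0)$ be at rest, let $m$ be the mean of $\min\{q_0,q_s\}$ over $\M$, and let $\delta>0$. Some prescribed wind leads to a state at rest with $q\le m+\delta$.
\end{lemma}

\begin{proof}
\emph{Step 1: fast stirring.} Let $\uu$ be a smooth divergence-free field with compact support in $(0,s_1)\times\M$, and let $\varphi_s$ be its flow. Prescribe the velocity $\eps^{-1}\uu(t/\eps)$, and use the time $s=t/\eps$. Diffusion and sources are then multiplied by $\eps$. Let $c_0=\inf p^{-\kappa}T_0$. Test the equation for $\theta$ with $j=(c_0-\theta)^+$. Since $D,S_T\ge0$, formula \eqref{eq:j} gives $\|j\|_2^2\le C\eps$ on $[0,s_1]$.

By (F) there is $c_1>0$, independent of $\uu$, such that $F(T)/p\ge c_1$ where $\theta\ge c_0/2$. Put $q^\flat=\min\{q_0,q_s\}$, and define $q^\sharp$ by
\[
q^\sharp(s,\varphi_s(z))=\max\Big\{q^\flat(z),\ q_0(z)-c_1\int_0^s\omega^-(s',\varphi_{s'}(z))\,\dd s'\Big\},\qquad z\in\M .
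\]
Then $q^\sharp\in L^\infty H^1$ and $\de_sq^\sharp+\uu\cdot\nabla_3q^\sharp=-c_1\omega^-\mathbf 1_{\{q^\sharp>q_s\}}$. Where $q>q^\sharp>q_s$ we have $h=1$. Consequently
\[
c_1\omega^-\mathbf 1_{\{q^\sharp>q_s\}}-D\le Cj\qquad\text{on }\{q>q^\sharp\}.
\]
Also $a_q(q,(q-q^\sharp)^+)\ge-C\|q^\sharp\|^2$. Testing the difference of the two equations with $(q-q^\sharp)^+$, we obtain
\begin{equation}\label{eq:rain}
\|(q-q^\sharp)^+(s_1)\|_2\le C\sqrt\eps .
\end{equation}

\emph{Step 2: choice of the flow.} First run the steady flow with $\vv=\beta'(p)\cos x_1\,\ii_1$ and $\omega=\beta(p)\sin x_1$, switched on and off smoothly. Here $\beta\in C_c^\infty(p_0,p_1)$ is nonzero outside a set of small measure. By Poincar\'e recurrence, almost every trajectory starting in $\{\omega\ne0\}$ has $\int_0^\infty|\omega|\,\dd s=\infty$. Since $p$ is bounded, it has $\int_0^\infty\omega^-\dd s=\infty$. Thus we can make $\|q^\sharp\circ\varphi_s-q^\flat\|_2$ as small as we wish, and this quantity does not increase afterwards.

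Next we mix. Every measure-preserving map of a three-dimensional box is an $L^2$ limit of time-one flows of smooth, compactly supported, divergence-free fields \cite{BG}. Apply this to the maps $z\mapsto nz$ modulo the box. We can then continue $\uu$ so that $q^\flat\circ\varphi_{s_1}^{-1}$ lies in any given weak neighborhood of the constant $m$ in $L^2$.

\emph{Step 3: rest.} Finally set $\vv=0$ for a time $t$, fixed in advance so that $t\|S_q\|_\infty\le\delta/2$. The operator $e^{-tA_q}$ preserves order, is compact from $L^2$ to $L^\infty$, and satisfies $e^{-tA_q}1\le1$. Step 2 and \eqref{eq:rain}, with $\eps$ small, therefore give $q\le m+\delta$.
\end{proof}

\begin{proposition}\label{prop:access}
There is $U^*\in V_+$ with $\sup q^*<q_s$ which has the following property. For all $\varrho,d>0$ and all sufficiently large $t$,
\[
\inf\big\{\PP\big(\|U(t)-U^*\|_2<d\big):\ U(0)\in V_+,\ \|U(0)\|_2\le\varrho\big\}>0 .
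\]
The same holds with $U^\circ$ in place of $U^*$.
\end{proposition}

\begin{proof}
The constant function $1$ violates \eqref{eq:bc}, so it is not in $D(A_q)$. The nonnegative functions $t^{-1}(1-e^{-tA_q}1)$ are therefore unbounded as $t\to0$. Fix $t'>0$ and $\delta>0$ such that
\[
q_se^{-t'A_q}1+t'\|S_q\|_\infty+\delta<q_s\quad\text{on a set of positive measure.}
\]
Starting from $U^\circ$, use Lemma \ref{lem:rain} to reach $q\le q_s+\delta$, and then rest for the time $t'$. Now $q<q_s$ on a set of positive measure, so $m<q_s$. A second application of Lemma \ref{lem:rain} leads to a state $U^*$ with $\sup q^*<q_s$. Let $\GG^*\in L^2\HH$ be the forcing that leads from $U^\circ$ to $U^*$.

By \eqref{eq:smooth} and the Markov property, it suffices to consider data in a closed ball $\mathsf B$ of $V$. Prescribe the wind $(1-t)^+e^{-tA_\vv}\vv_0$. By Lemma \ref{lem:scalar}(a) and the decay of the heat semigroups, the solution tends to $U^\circ$ in $H$, uniformly on $\mathsf B\cap V_+$. Then apply $\GG^*$. By Lemma \ref{lem:stab} and Proposition \ref{prop:wind}, for all large $t$ each datum in $\mathsf B\cap V_+$ can be steered to within $d/2$ of $U^*$ by a forcing in $L^2(0,t;E)$.

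Wiener measure has full support in $C_0([0,t];E)$, so the probability in the statement is positive. It is a lower semicontinuous function on the compact set $\mathsf B\cap V_+$, and hence has a positive minimum. Omitting $\GG^*$ gives the statement for $U^\circ$.
\end{proof}

\begin{remark}
The strict positivity in (F) is used only to get $c_1>0$. If the mean of $q^\circ$ is less than $q_s$, mixing alone produces $U^*$: take $c_1=0$ and $q^\flat=q_0$ above. In that case Theorem \ref{thm:mixing} holds for every $F\ge0$, including the function $F^+$ of \cite{CHKTZ}.
\end{remark}

\section{The linearized equations under a clear sky}\label{sec:hypo}

\subsection{The dry flow}
Let $q_*=\sup q^*$, and fix $\tau\in(0,1]$ with $6\tau\|S_q\|_\infty<q_s-q_*$. Since $D\ge0$, the comparison principle gives $q\le q_*+t\|S_q\|_\infty+\tilde q$. Here $\tilde q$ solves the homogeneous advection--diffusion equation with datum $(q(0)-q_*)^+$. By Lemma \ref{lem:scalar} there is $\delta_*>0$ such that, for \emph{every} forcing,
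\begin{equation}\label{eq:clear}
\|U(0)-U^*\|_2\le2\delta_*\quad\Longrightarrow\quad q<q_s\ \text{ and }\ D=0\ \text{ for }\tau\le t\le3\tau .
\end{equation}
During this period $U$ solves the \emph{dry} system, that is, the system with $F=0$. For $Y=U-Z$ it reads
\begin{equation}\label{eq:dry}
\de_tY+(A+\Lambda)(Y+Z)+\B(Y+Z,Y+Z)=(\mathsf PS_\vv,S_T,S_q).
\end{equation}
For $U_0\in V$ and $Z\in C_0([0,\tau];E)$, let $\mathcal S(U_0,Z)$ be the value at time $\tau$ of the dry solution. Consider the linear equation
\begin{equation}\label{eq:lin}
\de_t\xi+(A+\Lambda)\xi+\B(U_1,\xi)+\B(\xi,U_2)=g .
\end{equation}
By \eqref{eq:B}, it satisfies the usual energy estimates in $H$ and in $V$, with Gronwall factor $1+[U_1]^4+[U_2]^4$. This has three consequences.

First, \eqref{eq:dry} is a bounded quadratic equation in $\XX$ with invertible linearization. By the implicit function theorem, $\mathcal S$ is a smooth map into $V$.

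Second, for $b\in\mathbb R^2$ the function $Y(t,x+tb,p)$ solves \eqref{eq:dry} with an extra term $b\cdot\nabla$ and with $S$ and $Z$ translated. It therefore depends smoothly on $b$ in $\XX$; this device is due to Angenent \cite{An}. Differentiating at $b=0$ gives
\begin{equation}\label{eq:hor}
t^{|\alpha|}\de_x^\alpha Y\in\XX\qquad\text{for every multi-index }\alpha .
\end{equation}

Third, let $U_1,U_2$ be dry solutions with $\N_{[0,\tau]}\le\varrho$. Apply to $\xi=Y_1-Y_2$ first the estimate in $H$, and then the estimate in $V$ from a time at which $\|\xi\|^2$ does not exceed its average. We obtain
\begin{equation}\label{eq:HV}
\|U_1(\tau)-U_2(\tau)\|\le C_\varrho\big(\|U_1(0)-U_2(0)\|_2+\sup\|Z_1-Z_2\|\big).
\end{equation}

\subsection{Typical paths}
Write $\delta_sg=g(\cdot+s)-g$. Call $Z=\sum_kZ_k\bs g_k$ \emph{typical} if, as $s=2^{-n}\to0$,
\[
s^{-1}\int_I\delta_sZ_k\,\delta_sZ_l\,\dd t\longrightarrow\delta_{kl}|I|
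\]
for all $k,l$ and all intervals $I\Subset(0,\tau)$ with rational endpoints. For Brownian motion the left side has mean $\delta_{kl}|I|$ and variance $O(s)$, so almost every path is typical.

Let $\mathscr Z$ be the class of continuous functions $g$ on $(0,\tau)$, with values in a Banach space, such that $\|\delta_sg\|_{L^2(I)}^2=o(s)$ for every $I\Subset(0,\tau)$. This class is stable under bounded multilinear maps. Elements of $\XX$ belong to it as $V$-valued functions, because
\[
\|\delta_sg\|_{L^2V}^2\le C\|\delta_sg\|_{L^2H}\|\delta_sg\|_{L^2H^2}=O(s)\,o(1).
\]

\begin{lemma}\label{lem:qv}
Let $Z$ be typical, and let $f_0,f_k\in\mathscr Z$ be scalar functions with $f_0+\sum_kf_kZ_k=0$. Then $f_k=0$ for every $k\ge1$.
\end{lemma}

\begin{proof}
Taking increments gives $s^{-1}\int_I|\sum_kf_k\,\delta_sZ_k|^2\,\dd t\to0$. Approximating the continuous functions $f_k$ by step functions shows that the limit equals $\int_I\sum_k|f_k|^2\,\dd t$.
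\end{proof}

\subsection{Approximate controllability}
Let $\mathcal H=\{\zz\in H^1(0,\tau;E):\zz(0)=0\}$ be the Cameron--Martin space.

\begin{proposition}\label{prop:dense}
For every $U_0\in V$ and every typical $Z$, the space $D_Z\mathcal S(U_0,Z)\mathcal H$ is dense in $H$.
\end{proposition}

\begin{proof}
\emph{Step 1: the adjoint equation.} The derivative in the direction $\zz$ is $\xi(\tau)$, where $\xi$ solves \eqref{eq:lin} with $U_1=U_2=U$, $g=\de_t\zz$ and $\xi(0)=0$. Let $\psi(\tau)\in H$ be orthogonal to all such $\xi(\tau)$. Let $\psi=(\psi_\vv,\psi_T,\psi_q)\in C([0,\tau];H)\cap L^2V$ solve the backward adjoint equation; it exists by \eqref{eq:B}. Then $\int_0^\tau(\psi_\vv,\de_t\zz)\,\dd t=0$ for all $\zz$, so $\psi_\vv(t)\perp E$ for all $t$.

We claim that $\psi\in\XX$ on every interval $[0,t]$ with $t<\tau$. This follows from the energy estimate in $V$ and the bound
\[
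|(\Lambda\xi+\B(U,\xi)+\B(\xi,U),\psi)|\le C\|\xi\|_2\big([U][\psi]+(1+\|U\|_{H^2})\|\psi\|\big).
\]
The only delicate term here is $\int\omega(\xi_\vv)\de_pU\cdot\psi=-\int\I\xi_\vv\cdot\nabla(\de_pU\cdot\psi)$. The part containing $\nabla\psi$ is handled by \eqref{eq:aniso}. In the part containing $\nabla\de_pU$ we integrate by parts in $p$. We then use \eqref{eq:aniso} in the interior, and the trace embedding $H^1(\M)\subset L^4(\Gamma_u)$ on the boundary.

\emph{Step 2: the wind.} Let $N=\{\ee\in\HH:(\psi_\vv(t),\ee)=0\text{ for all }t\}$. If $\ee\in N$ is admissible, differentiation in time gives
\begin{equation}\label{eq:first}
\big(\psi,(A+\Lambda)\ee+\B(U,\ee)+\B(\ee,U)\big)=0 .
\end{equation}
Insert $U=Y+\sum_kZ_k\bs g_k$. Lemma \ref{lem:qv} yields $Q(\ee,\bs g_k)\in N$ for all $k$. By Lemma \ref{lem:sat}, $\psi_\vv=0$.

\emph{Step 3: relations for the scalars.} Put
\begin{gather*}
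(\theta_1,\theta_2)=(p^{-\kappa}T,q),\quad(\phi_1,\phi_2)=(p^\kappa\psi_T,\psi_q),\quad \mathsf s=(\mathsf s_1,\mathsf s_2)=(p^{-\kappa}S_T,S_q),\\
\A_1=p^{-\kappa}\A_Tp^\kappa,\qquad\A_2=\A_q .
\end{gather*}
Since $\psi_\vv=0$,
\[
\de_t\theta_i+\uu\cdot\nabla_3\theta_i+\A_i\theta_i=\mathsf s_i,\qquad -\de_t\phi_i-\uu\cdot\nabla_3\phi_i+\A_i^*\phi_i=0 .
\]
By density, \eqref{eq:first} becomes
\begin{equation}\label{eq:second}
\sum_i\big(\phi_i,\uu(\ee)\cdot\nabla_3\theta_i\big)=0\qquad\text{for all }\ee\in\VV .
\end{equation}
Consider operators $\sL_i=(\alpha_i(p)\de_p+\beta_i(p))\de_x^\gamma$ and smooth functions $g_i$, where $\alpha_i$, $\beta_i$ and $g_i$ vanish near $p_0$ and $p_1$. Call $(\sL,g)$ a \emph{relation} if $\sum_i(\phi_i,\sL_i\theta_i+g_i)=0$ for all $t\in(0,\tau)$. Differentiating a relation in time gives
\begin{equation}\label{eq:third}
\sum_i\big(\phi_i,\ [\uu\cdot\nabla_3+\A_i,\sL_i]\theta_i+(\uu\cdot\nabla_3+\A_i)g_i+\sL_i\mathsf s_i\big)=0 ,
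\end{equation}
where $[\cdot,\cdot]$ is the commutator.

The operator $[\A_i,\sL_i]$ has order at most two in $p$. After integration by parts, each term of \eqref{eq:third} therefore has at most one derivative on $\phi_i$, at most one vertical derivative on $\theta_i$, and only horizontal derivatives on $\uu$. Let $Y_\vv=\vv-Z$. By \eqref{eq:hor}, the functions $\de_x^\alpha\theta_i$ belong to $\mathscr Z$ with values in $H^1$, and the functions $\de_x^\alpha\uu(Y_\vv)$ belong to $\mathscr Z$ with values in $L^\infty$. So Lemma \ref{lem:qv} applies to \eqref{eq:third} with $\uu=\uu(Y_\vv)+\sum_kZ_k\uu(\bs g_k)$. It shows that every relation satisfies
\begin{equation}\label{eq:rule}
\sum_i\big(\phi_i,[\mathsf X,\sL_i]\theta_i+\mathsf Xg_i\big)=0,\qquad\text{where }\mathsf X=\uu(\ee)\cdot\nabla_3,\ \ \ee\in E .
\end{equation}

\emph{Step 4: isolating the sources.} Let $\rho\in C_c^\infty(p_0,p_1)$, and write $\de_l=\de_{x_l}$ for $l=1,2$. By \eqref{eq:second} with $\ee=\rho\ii_l$, the pair $(\rho\de_l,0)$ is a relation. The commutator
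\[
[\uu\cdot\nabla_3,\rho\de_l]=(\omega\rho'\ii_l-\rho\,\de_l\uu)\cdot\nabla_3
\]
is a divergence-free field vanishing near the boundary. By \eqref{eq:second} again, it contributes nothing to \eqref{eq:third}. Write $[\A_i,\rho]=\alpha_i\de_p+\beta_i$. Then \eqref{eq:third} says that
\[
\big((\alpha_i\de_p+\beta_i)\de_l,\ \rho\,\de_l\mathsf s_i\big)
\]
is a relation. Now apply \eqref{eq:rule} twice with $\mathsf X=\chi\de_l$. This produces the relations
\[
\big(-\alpha_i\chi'\de_l^2,\ \rho\chi\,\de_l^2\mathsf s_i\big)\qquad\text{and}\qquad\big(0,\ \rho\chi^2\de_l^3\mathsf s_i\big).
\]
The last one no longer involves the solution.

\emph{Step 5: conclusion.} Let $\mathcal G$ be the space of smooth $\mathbb C^2$-valued functions $g$ such that
\[
\int_{\TT^2}\phi(t,x,p)\cdot g(x,p)\,\dd x=0\qquad\text{for all }t\in(0,\tau)\text{ and all }p .
\]
Step 4 shows that $\de_l^3\mathsf s\in\mathcal G$. Apply \eqref{eq:rule} to the relation $(0,\rho g)$ and the basic fields. It shows that $\mathcal G$ is invariant under $\de_1$, $\de_2$, and $e^{ij\cdot x}j^\perp\cdot\nabla$ for $j\in\mathcal J$. By analyticity, $\mathcal G$ contains all horizontal translates of $\de_l^3\mathsf s$. Hence it contains each Fourier mode $\hat{\mathsf s}_k(p)e^{ik\cdot x}$ with $k\ne0$.

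The operators $e^{ij\cdot x}j^\perp\cdot\nabla$ shift the frequency along any move. So $\hat{\mathsf s}_k(p)e^{in\cdot x}\in\mathcal G$ for all $k,n\ne0$. By (S), the vectors $\hat{\mathsf s}_k(p)$ with $k\ne0$ span $\mathbb C^2$ for almost every $p$. It follows that $\phi$ does not depend on $x$.

Take now $\sL=0$, let one component of $g$ be $\rho\sin x_1$, and let the other be zero. This is a relation. Since $\omega(\ee_*)=\varsigma\sin x_1$, the rule \eqref{eq:rule} with $\ee=\ee_*$ gives
\[
\int_\M\de_p\phi_i\,\rho\,\varsigma\sin^2x_1=0 .
\]
Thus $\psi_T=c_1(t)p^{-\kappa}$ and $\psi_q=c_2(t)$. For almost every $t$ both functions satisfy \eqref{eq:bc}, which forces $c_1=c_2=0$. By continuity, $\psi(\tau)=0$.
\end{proof}

\section{Unique ergodicity and mixing}\label{sec:mix}

\subsection{Contraction during a clear episode}
Let $\mathbb W$ be the law of $W$ on $C_0([0,\tau];E)$. Fix a compact set $\mathcal T$ of typical paths with $\mathbb W(\mathcal T)>0$. We divide time into \emph{blocks} of length $3\tau$, and each block into three equal parts.

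Consider all solutions with $U(0)\in V_+$ and $\|U(0)-U^*\|_2\le2\delta_*$ whose noise increments on the first two parts lie in $\mathcal T$. By \eqref{eq:clear} and \eqref{eq:smooth}, they are dry on $[\tau,2\tau]$, and $\N_{[\tau,2\tau]}$ is uniformly bounded. Their values at time $\tau$ are precompact in $H$. By \eqref{eq:HV}, their values at time $2\tau$ lie in a compact subset $\mathcal K$ of $V$. Moreover, two such solutions with the same noise satisfy
\begin{equation}\label{eq:C1}
\|U(2\tau)-U'(2\tau)\|\le C_1\|U(\tau)-U'(\tau)\|_2 .
\end{equation}

\begin{lemma}\label{lem:couple}
For each $\eps\in(0,1)$ there are $d_\eps,C_\eps>0$ with the following property. Let $U,U'\in\mathcal K$ with $d=\|U-U'\|\le d_\eps$. Then there are a set $O\supset\mathcal T$ and a measurable map $\Psi$ of $C_0([0,\tau];E)$, equal to the identity outside $O$, such that
\[
\|\mathcal S(U,Z)-\mathcal S(U',\Psi(Z))\|_2\le\eps d/C_1\quad(Z\in O),\qquad\|\Psi_*\mathbb W-\mathbb W\|_{TV}\le C_\eps d .
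\]
\end{lemma}

\begin{proof}
At each point of $\mathcal K\times\mathcal T$, the operator $D_U\mathcal S$ is bounded in $V$, and hence compact from $V$ to $H$. By Proposition \ref{prop:dense}, there is a bounded finite-rank operator $\Xi\colon V\to\mathcal H$ with
\[
\|D_U\mathcal S+D_Z\mathcal S\,\Xi\|_{V\to H}<\eps/(2C_1).
\]
Since $\mathcal S$ is $C^1$, we can cover $\mathcal K\times\mathcal T$ by finitely many products of open balls $O_i'\times O_i$, with operators $\Xi_i$, such that
\[
\|\mathcal S(U,Z)-\mathcal S(U+\xi,Z+\Xi_i\xi)\|_2\le\eps\|\xi\|/C_1\qquad\text{for }(U,Z)\in O_i'\times O_i,\ \ \|\xi\|\le d_\eps .
\]
Let $O$ be the union of those $O_i$ for which $U\in O_i'$. For $Z\in O$, let $i$ be the least such index with $Z\in O_i$, and put $\Psi(Z)=Z+\zz_i$, where $\zz_i=\Xi_i(U'-U)$.

A translation by $\zz\in\mathcal H$ changes $\mathbb W$ by at most $C\|\zz\|_{\mathcal H}$ in total variation. Furthermore, each ball is convex, so it meets every line parallel to $\zz$ in an interval. Conditioning on the Gaussian coordinates orthogonal to $\zz$ gives $\mathbb W(O_i\triangle(O_i+\zz))\le C\|\zz\|_{\mathcal H}$. The sets on which $\Psi$ is a fixed translation are finite Boolean combinations of these balls. Summing over them proves the total variation bound.
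\end{proof}

By maximal coupling \cite[Section~1.2]{KS}, there are then paths $W,W'$, each with law $\mathbb W$, such that $W'=\Psi(W)$ outside an event of probability at most $C_\eps d$. We call that event a \emph{failure}. The coupling can be chosen measurable in $(U,U')$.

\subsection{Two estimates along one solution}
Fix a large integer $m$, and put $\W=\W_\eta$ with $\eta=\eta_0/(2m)$. From now on $U_n=U(3\tau n)$, and $\mathcal F_n$ is the past up to time $3\tau n$.

We use a standard recurrence principle (see \cite[Chapter 3]{KS}). Suppose that a Markov chain has a Lyapunov function with geometric drift, and that a set is reached from each sublevel set, in a fixed number of steps, with probability bounded below. Then the hitting time of that set has an exponential moment bounded by a multiple of the Lyapunov function. By Lemma \ref{lem:mom} and Proposition \ref{prop:access}, this applies to $(U_n)$ and any $L^2$ ball centered at $U^*$. It also applies to a pair of independent solutions and the product of two such balls.

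Let $\|U_0-U^*\|_2\le\delta_*$. Call block $n$ \emph{good} if $\|U_n-U^*\|_2\le\delta_*$ and its three noise increments lie in $\mathcal T$. Let $N_n$ be the number of good blocks among $1,\dots,n-1$. The times between visits to the ball have uniformly bounded conditional exponential moments, and each visit starts a good block with conditional probability $\mathbb W(\mathcal T)^3$. Hence
\begin{equation}\label{eq:good}
\PP(N_n\le c_0n)\le Ce^{-cn}\qquad\text{for some }c_0>0 .
\end{equation}

Let $\Theta_n$ be the exponent of Lemma \ref{lem:stab} for $U$ on block $n$, with $\zz=0$. By Lemma \ref{lem:mom},
\[
\EE(\Theta_n^k\,|\,\mathcal F_{n-1})\le C_k\W(U_{n-1})\quad(n,k\ge1),\qquad\sup_n\EE\,\W(U_n)^{2m}\le C .
\]
The variables $\Theta_n-\EE(\Theta_n|\mathcal F_{n-1})$ form two martingale difference sequences, one for even and one for odd $n$. Summing the drift inequality bounds $\sum_{k<n}\W(U_k)$ by $Cn$ plus a third martingale. All the increments are bounded in $L^{2m}$. Burkholder's inequality therefore gives a constant $\lambda$ such that
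\begin{equation}\label{eq:lln}
\PP\Big(\sum_{k=1}^n\Theta_k>\lambda n\Big)\le Cn^{-m}.
\end{equation}
Now fix $\eps$ with $c_0\log(1/\eps)\ge\lambda+1$. By \eqref{eq:good} and \eqref{eq:lln}, the events
\[
\mathsf A_n=\Big\{\sum_{k=1}^n\Theta_k+n>N_n\log(1/\eps)\Big\}\qquad\text{satisfy}\qquad\PP(\mathsf A_n)\le Cn^{-m}.
\]

\subsection{Coupling of nearby solutions}

\begin{lemma}\label{lem:attempt}
There is $d\in(0,\delta_*)$ with the following property. Any two solutions starting in $V_+$ within $L^2$ distance $d$ of $U^*$ admit a coupling and a stopping time $\sigma$ such that, with $d_n=\|U_n-U_n'\|_2$,
\[
\PP(\sigma=\infty)\ge\tfrac12,\qquad\PP(\sigma=n)\le Cn^{-m},\qquad d_n\le e^{1-n}\ \text{ for }1\le n<\sigma .
\]
\end{lemma}

\begin{proof}
Let $0<b_1\le b\le\min\{1,\delta_*,d_\eps/C_1\}$ be small. Both solutions use the same noise, with one exception. Before $\sigma$, in the last part of a block $n\ge1$, we use the coupling of Lemma \ref{lem:couple} if all of the following hold:
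\begin{itemize}
\item $\|U_n-U^*\|_2\le\delta_*$ and $d_n\le\delta_*$;
\item the first two noise increments of the block lie in $\mathcal T$;
\item at the end of the second part, the $H^1$ distance is at most $C_1be^{-n}$.
\end{itemize}
By \eqref{eq:clear}, both solutions then follow the dry flow during the last part. Each solution is driven by a Wiener process.

Put $\sigma=1$ if $d_1>b_1$. Otherwise put $\sigma=n+1$ for the first $n\ge1$ such that $e^{\Theta_n}d_n>be^{-n}$ or a failure occurs in block $n$. If $\sigma>n+1$, then Lemma \ref{lem:stab}, \eqref{eq:C1} and Lemma \ref{lem:couple} give
\[
d_{n+1}\le e^{\Theta_n}d_n\le be^{-n},\qquad\text{and}\qquad d_{n+1}\le\eps\,e^{\Theta_n}d_n\ \text{ if block $n$ is good}.
\]
On $\{\sigma>n\}$ we therefore have
\begin{equation}\label{eq:prod}
e^{\Theta_n}d_n\le b_1\,\eps^{N_n}\exp\Big(\sum_{k=1}^n\Theta_k\Big).
\end{equation}
Thus $\sigma=n+1$ requires either $\mathsf A_n$ or a failure, and a failure in block $n$ has probability at most $C_\eps C_1be^{-n}$. This proves the bound on $\PP(\sigma=n)$.

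It remains to choose the constants. Choose $b$ so that the total probability of a failure is at most $1/8$. Choose $n_0$ so that $\sum_{n>n_0}\PP(\mathsf A_n)\le1/8$. By \eqref{eq:prod} and the moment bounds, we can take $b_1$ so small that the condition $e^{\Theta_n}d_n>be^{-n}$ stops the process at some $n\le n_0$ with probability at most $1/8$. Finally, apply Lemma \ref{lem:stab} in block $0$ to compare both solutions with the solution issued from $U^*$. This gives $\PP(d_1>b_1)\le1/8$ for $d$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mixing}}
Let $U_0,U_0'\in V_+$. Run the two solutions independently until both are within $d$ of $U^*$ at the start of a block. Then make an attempt as in Lemma \ref{lem:attempt}. If $\sigma<\infty$, return to independent noises and repeat.

Let $k=m/2-2$. Within an attempt, the Cauchy--Schwarz inequality gives
\[
\EE\big[\mathbf 1_{\{\sigma=n\}}\big(\W(U_n)+\W(U_n')\big)\big]\le Cn^{-m/2}.
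\]
By the recurrence principle, the time from the start of one attempt to the start of the next, restricted to $\{\sigma<\infty\}$, has a uniformly bounded conditional moment of order $k$. Each attempt succeeds with conditional probability at least $1/2$. By Minkowski's inequality, the starting time $\mathsf T$ of the successful attempt satisfies
\[
\EE\,\mathsf T^k\le C\big(\W(U_0)+\W(U_0')\big).
\]
Since $d_n\le e^{1-(n-\mathsf T)}$ for $n>\mathsf T$, we obtain
\[
\EE\min\{1,d_n\}\le C\big(\W(U_0)+\W(U_0')\big)(1+n)^{-k}.
\]
For $t=3\tau n+s$ with $0\le s<3\tau$, integrate this bound with $U_0$ distributed as $U(s)$ and $U_0'$ distributed according to $\mu$. By Lemma \ref{lem:mom}, and because $m$ is arbitrary, this proves \eqref{eq:mix}. Integrating the limit $t\to\infty$ in \eqref{eq:mix} against any stationary measure shows that this measure equals $\mu$. \qed

\appendix
\section{A priori estimates}\label{app}

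\subsection{Proof of Lemma \ref{lem:scalar}}
Let $\theta=p^{-\sigma}\phi$. For $2\le r\le6$ and $w=|\theta|^{r/2}$, the H\"older and Sobolev inequalities give
\begin{equation}\label{eq:force}
\||\theta|^{r-1}\|_2\le C\|w\|\,\|w\|_2^{1-2/r}.
\end{equation}
Taking $j=|\theta|^{r-2}\theta$ in \eqref{eq:j}, we find
\[
\ddt\|w\|_2^2+c\|w\|^2\le C\|w\|_2^2+C\|g_0\|_2^2\|w\|_2^{2-4/r},
\]
and (a) follows.

For (b) we use De Giorgi's iteration, as in \cite[Section~8]{CHKTZ}. By linearity we may assume that the sum of norms in (b) equals $1$. For $k\ge0$ let $\theta_k=(\theta-k)^+$ and $O_k(t)=\{\theta>k\}$. By \eqref{eq:j},
\[
\ddt\|\theta_k\|_2^2+c\|\theta_k\|^2\le C\int_{O_k}\big(\theta_k^2+k^2+|g_1|^2\big)+C\|g_0\|_6^2|O_k|^{4/3}.
\]
Let $M\ge1$, $k_n=M(1-2^{-n})$ and $s_n=\tau(1-2^{-n-1})$, and put
\[
x_n=M^{-2}\Big(\sup_{t\ge s_n}\|\theta_{k_n}\|_2^2+\int_{s_n}^{t_1}\|\theta_{k_n}\|^2\,\dd t\Big).
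\]
A cutoff in time gives $x_0\le C_\tau M^{-2}$. For $t\ge s_n$ we have $|O_{k_{n+1}}(t)|\le4^{n+1}x_n$. By the embedding $L^\infty L^2\cap L^2H^1\subset L^{10/3}L^{10/3}$, the space-time measure of $O_{k_{n+1}}$ is at most $C^{n+1}x_n^{5/3}$. Another cutoff in time and H\"older's inequality then give $x_{n+1}\le C_\tau^{n+1}x_n^{10/9}$, as long as $x_n\le1$. For $M=M(\tau)$ large, $x_n\to0$, and so $\theta\le M$ on $[\tau,t_1]$. The same argument applies to $-\theta$. \qed

\subsection{Proof of Proposition \ref{prop:apriori}}
Single exponential $H^1$ bounds for the velocity equation were obtained by Kashiwabara \cite{Ka}. We need to control the exponent, and do so by a small gain of integrability of Meyers type. Put $\mathsf N=\exp(K\sqrt{\log P}+\log P)$. Constants may depend on $\tau$. By Lemma \ref{lem:scalar}(a), $T$ and $q$ are bounded by $P^C$ in $L^\infty L^6\cap L^2H^1$.

\emph{Step 1: the pressure.} Let $\yy=\vv-Z$ and $\Pi=-\Delta^{-1}\dive\dive\overline{\yy\otimes\yy}$. Averaging \eqref{eq:v} in $p$ determines the surface geopotential, and we obtain
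\begin{equation}\label{eq:y}
\de_t\yy+\uu\cdot\nabla_3\yy+\A_\vv\yy+\nabla\Pi=\bs f,
\end{equation}
where
\begin{align*}
\bs f&=\bs f^\circ-\nabla\Delta^{-1}\dive\Big(\overline{\bs f^\circ}-\dive\overline{Z\otimes\yy}-\frac{\alpha_\vv\fa(p_1)}{p_1-p_0}\,\yy|_{\Gamma_i}\Big),\\
\bs f^\circ&=S_\vv-f\vv^\perp-\A_\vv Z-\uu\cdot\nabla_3Z-\nabla\I(RT/p).
\end{align*}
Thus $\|\bs f\|_{L^2L^2}\le P^C$. Since $\omega=\dive\I\vv$, we can also write $\bs f=g_0+\dive g_1$ with
\begin{equation}\label{eq:g}
\|g_0\|_6+\|g_1\|_6\le P^C\big(1+\|\yy\|_6+\|\yy\|_{L^6(\Gamma_i)}\big).
\end{equation}
For $2\le r\le6$ put $w=|\yy|^{r/2}$, $m_r=(\overline{|\yy|^r})^{1/r}$, and
\[
X_r^r=\sup_{[0,t_1]}\|w\|_2^2+\int_0^{t_1}\|w\|^2\,\dd t .
\]
These quantities are finite for strong solutions. Write $m=m_2$, so that $m\le m_r$. By \eqref{eq:aniso},
\begin{equation}\label{eq:m}
\|m_r\|_{2r}^r\le C\|w\|_2\|w\|,\qquad\|m_r\|_{L^{2r}L^{2r}}\le CX_r .
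\end{equation}

\emph{Step 2: a small gain of integrability.} Let $\eps=\min\{1,\sqrt{\log P}/K\}$ and $r=2+\eps$. Test \eqref{eq:y} with $|\yy|^\eps\yy$. The pressure term vanishes for $\eps=0$, and we show that it is $O(\eps)$. The inequality $|s^\eps-1|s\le\eps(1+s^2)$, with $s=|\yy|/m$, gives
\[
\big|\overline{|\yy|^\eps\yy}-m^\eps\bar\yy\big|\le2\eps\,m^{1+\eps}.
\]
Let $n=(\overline{|\nabla\yy|^2})^{1/2}$. Since $\dive\bar\yy=0$, we have $|\dive(m^\eps\bar\yy)|\le\eps\,m^\eps n$. The Calder\'on--Zygmund inequality on $\TT^2$ gives, uniformly in $\eps$,
\[
\|\Pi\|_r\le C\|m\|_{2r}^2,\qquad\|\nabla\Pi\|_{2r/(r+1)}\le C\|m\|_{2r}\|n\|_2 .
\]
By H\"older's inequality and \eqref{eq:m},
\[
|(\nabla\Pi,|\yy|^\eps\yy)|\le C\eps\int_{\TT^2}\big(|\nabla\Pi|m^{1+\eps}+|\Pi|m^\eps n\big)\le C\eps\|n\|_2\|m\|_{2r}^r\le C\eps\|\yy\|\|w\|_2\|w\| .
\]
Together with \eqref{eq:force}, this yields
\[
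\ddt\|w\|_2^2+c\|w\|^2\le C\eps^2\|\yy\|^2\|w\|_2^2+C\|\bs f\|_2^2\|w\|_2^{2-4/r}.
\]
Hence $X_{2+\eps}\le e^{C\eps^2K^2}P^C\le P^C$.

\emph{Step 3: $L^6$ and $L^\infty$ bounds.} Test \eqref{eq:y} with $|\yy|^4\yy$. After integration by parts and Young's inequality, the pressure contributes at most
\[
C\int_0^{t_1}\!\!\int_\M\Pi^2|\yy|^4\le C\|\Pi\|_{L^3L^3}^2\|m_6\|_{L^{12}L^{12}}^4\le C\|m\|_{L^6L^6}^4X_6^4 .
\]
Thus $X_6\le P^C+C\|m\|_{L^6L^6}^2$. Interpolate $L^6$ between $L^{4+2\eps}$ and $L^{12}$. With $\vartheta=(2+\eps)/(4-\eps)$, \eqref{eq:m} gives
\[
X_6\le P^C+CX_{2+\eps}^{2\vartheta}X_6^{2(1-\vartheta)},\qquad2(1-\vartheta)\le1-\tfrac34\eps .
\]
Therefore $X_6\le P^{C/\eps}\le\mathsf N^C$. This bounds $\Pi$ in $L^6L^6$ and, by the trace inequality for $w$, the right side of \eqref{eq:g} in $L^6(0,t_1)$. Lemma \ref{lem:scalar}(b), applied to the components of $\yy$, gives $\|\vv\|_\infty\le\mathsf N^C$ on $[\tau/4,t_1]$.

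\emph{Step 4: $H^1$ bounds.} For bounded solutions no Gronwall argument is needed; a similar observation is used in \cite{CLT}. Let $\phi$ solve $\de_t\phi+\uu\cdot\nabla_3\phi+\A_\star\phi=g$ with \eqref{eq:bc}, and let $b\ge1$ bound $|\vv|$ and $|\phi|$. Put
\[
\A^p=-\de_p(\fa\,\de_p),\qquad\alpha'=\frac{\alpha_\star\fa(p_1)}{\nu_\star},\qquad\langle\phi\rangle^2=\int_\M\fa|\de_p\phi|^2+\alpha'\int_{\Gamma_i}|\phi|^2 .
\]
Integration by parts gives
\begin{align*}
(\uu\cdot\nabla_3\phi,\A^p\phi)&=\int_\M\fa(\de_p\vv\cdot\nabla\phi)\de_p\phi-\int_\M\big(\fa\dive\vv+\tfrac12\fa'\omega\big)|\de_p\phi|^2+\alpha'\int_{\Gamma_i}(\vv\cdot\nabla\phi)\phi,\\
-(\omega\de_p\phi,\Delta\phi)&=\int_\M\phi\,\big(\nabla\dive\vv\cdot\nabla\phi-\nabla\omega\cdot\nabla\de_p\phi\big)-\int_\M\vv\cdot\nabla^2\phi\,\nabla\phi .
\end{align*}
In the two interior integrals of the first line, integrate by parts in $x$ so as to leave $\phi$, $\vv$ or $\I\vv$ undifferentiated. Testing the equation with $\A^p\phi$ and with $-\Delta\phi$, we then obtain
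\begin{align}
\ddt\langle\phi\rangle^2+c\big(\langle\nabla\phi\rangle^2+\|\A^p\phi\|_2^2\big)&\le C\|g\|_2^2+Cb^2\big(b^2+\|\vv\|^2+\|\phi\|^2\big)+Cb\|\nabla\de_p\vv\|_2\|\phi\|,\label{eq:i}\\
\ddt\|\nabla\phi\|_2^2+c\|\nabla^2\phi\|_2^2&\le C\|g\|_2^2+Cb^2\|\phi\|^2+Cb\|\nabla^2\vv\|_2\big(\|\phi\|+\langle\nabla\phi\rangle\big).\label{eq:ii}
\end{align}

Take $\phi=\yy$ and $g=\bs f$. The pressure does not contribute to \eqref{eq:ii}. In \eqref{eq:i} it contributes
\[
\alpha'\Big|\int_{\Gamma_i}\Pi\dive\yy\Big|\le Cb^2\langle\nabla\yy\rangle,
\]
which is absorbed. The second derivatives of $\vv$ on the right sides are absorbed as well, up to terms of size $P^C$. Start at a time in $[\tau/4,\tau/2]$ at which $\|\yy\|\le CP$. Integrate \eqref{eq:i} first, and then \eqref{eq:ii}. This bounds $\vv$ by $\mathsf N^C$ in $L^\infty H^1\cap L^2H^2$ on $[\tau/2,t_1]$.

Consequently $\omega$, and hence $D$, is bounded by $\mathsf N^C$ in $L^2L^6$ on that interval. Lemma \ref{lem:scalar}(b) bounds $T$ and $q$ by $\mathsf N^C$ on $[3\tau/4,t_1]$. Finally apply \eqref{eq:i} and \eqref{eq:ii} to $\phi=T$ and $\phi=q$, with the adiabatic term included in $g$, starting at a time in $[3\tau/4,\tau]$ at which $\|T\|+\|q\|\le P^C$. This gives $\N_{[\tau,t_1]}\le\mathsf N^C$. \qed

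\end{document}
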